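\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pen}{\operatorname{Pen}}

\title{A Short Proof that Mafia Covering Games\\ Have Low Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Piliouras, Valla and V\'egh: their Mafia games always have pure Nash equilibria, with price of anarchy $2$ for vertex cover and $d$ for hitting set with hyperedges of size $d$, under linear or submodular costs. The original analysis treats the two types of agents by different arguments, the second depending on the first and on an estimate of how much a deviation overcharges the other agents. We replace these by an accounting identity and one extremal choice. The bound then follows from the inequality $\rho+1/\rho>2$ for $\rho>1$.
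\end{abstract}

\section{Introduction}

Covering problems have simple approximation algorithms as long as one planner makes every decision. When the decisions belong to selfish agents, the counterpart of the approximation ratio is the price of anarchy \cite{KP}, which compares the worst Nash equilibrium with the optimum. One would like rules of play under which the two ratios agree.

Piliouras, Valla and V\'egh \cite{PVV} found such rules for the hitting set problem. Their agents are the vertices of a hypergraph whose hyperedges, called clubs, have size $d$. An agent either stays a civilian or pays his cost to join the Mafia, and every club needs a mafioso. A mafioso tries to recover his cost by ransoming the other members of his clubs. He also enjoys protection: he never pays more in ransoms than his own cost. For submodular costs, an extra agent, the Godfather, decides how the cost is divided among the vertices. The main theorem of \cite{PVV}, which we prove in full, is the following.

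\begin{theorem}[Piliouras, Valla and V\'egh]\label{thm:main}
Every instance of the Mafia game for vertex cover, hitting set or submodular hitting set has a pure Nash equilibrium. The price of anarchy equals $2$ for the first class of games and $d$ for the other two.
\end{theorem}

\noindent\textbf{Bounding the Price of Anarchy.}
Call the total ransom placed on the clubs of an agent his \emph{load}. The heart of the theorem is that, in equilibrium, each agent's load is at most $d$ times his cost.

In \cite{PVV} this is shown separately for mafiosi and for civilians. First, no mafioso makes use of his protection: otherwise, comparing the demands made on and by the protected mafiosi reveals an unprotected one who can improve \cite[Lemma~2.10]{PVV}. Second, an overloaded civilian would gain by joining the Mafia and imitating the existing ransoms \cite[Lemma~2.11]{PVV}. This is the harder step. It computes the income the newcomer needs, and then uses the first step and a decomposition of the newcomer's demands to bound how far each old mafioso becomes overcharged.

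We look only at an agent whose ratio of load to cost is \emph{largest}. Imitating the existing ransoms keeps his ratio the largest, so it does not matter whether he starts as a civilian or as a mafioso. As a mafioso he pays a smaller fraction of the demands on him than anyone else does, or an equal one. If he is overloaded, protection therefore saves him more than it costs him. An accounting identity shows that no agent can make such a profit in equilibrium. Thus we need neither the lemma excluding protected mafiosi nor the overcharge estimate.

\subsection{Related work}

The closest work is \cite{PVV}, and we know of no other proof of Theorem~\ref{thm:main}. Our comparisons and lemma numbers refer to its arXiv version, the only one we have read. The deviations we use all come from there: leaving the Mafia, ransoming a club that has no other mafioso, and ``stealing'' the existing ransoms proportionally. So does the idea of reading ransoms as dual variables. Our contribution is the analysis of these deviations in Lemmas~\ref{lem:account} and~\ref{lem:load}.

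The existence proof and the passage to submodular costs are condensed forms of those in \cite{PVV}. They rest on the primal-dual method of Bar-Yehuda and Even \cite{BE}, its submodular extension by Iwata and Nagano \cite{IN}, and Edmonds' greedy construction of bases \cite{Edmonds}. We prove the little that we need from these. For earlier covering games, whose price of anarchy grows with the number of agents, see Cardinal and Hoefer \cite{CH} and Balcan et al.\ \cite{BKPS}.

\smallskip
Section~\ref{sec:linear} proves the theorem for linear costs, and Section~\ref{sec:submod} deduces the submodular case. Section~\ref{sec:concl} closes with some remarks.

\section{The Mafia games and their Price of Anarchy}

\subsection{Vertex cover and hitting set}\label{sec:linear}

Let $(V,\E)$ be a finite $d$-uniform hypergraph with $d\ge2$, and let $c:V\to\R_{\ge0}$. As in \cite{PVV}, the games are played on uniform hypergraphs; smaller hyperedges are padded beforehand with expensive dummy vertices. A \emph{hitting set} is a subset of $V$ meeting every \emph{club} $S\in\E$. We write $c(X)=\sum_{v\in X}c(v)$, and similarly for other vectors.

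\smallskip
\noindent\textbf{Game definition.}
Each agent $v\in V$ chooses to be a \emph{civilian} or a \emph{mafioso}, and $M$ denotes the set of mafiosi. A mafioso $m$ also splits his \emph{budget} $c(m)$ into ransoms $r(m,S)\ge0$ on the clubs $S\ni m$. An agent lying in no club is always a civilian. The ransom $r(m,S)$ is demanded in equal parts from the other members of $S$, so the total demand on $v$ is\footnote{The displayed formula in \cite{PVV} does not exclude $m=v$, but the stated rules and the proofs there do.}
\[
D(v)=\frac1{d-1}\sum_{S\ni v}\ \sum_{m\in (S\cap M)\setminus\{v\}}r(m,S).
\]
Note that \emph{$D(v)$ does not depend on the strategy of $v$}.

A mafioso $v$ with $D(v)>c(v)$ is \emph{protected}, and pays only the fraction $c(v)/D(v)$ of each demand. All other agents pay in full. Let $F^+(v)\le c(v)$ be the amount that a mafioso $v$ collects. Fix $T>c(V)$, and put $\Pen(v)=T$ if $v$ lies in a club disjoint from $M$, and $\Pen(v)=0$ otherwise. Each agent minimizes his \emph{loss}, the negative of his utility:
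\begin{equation}\label{eq:loss}
K(v)=\begin{cases}
D(v)+\Pen(v)&\text{if }v\notin M,\\
c(v)-F^+(v)+\min\{D(v),c(v)\}&\text{if }v\in M.
\end{cases}
\end{equation}
This is the Mafia Hitting Set Game. The Mafia Vertex Cover Game is its case $d=2$.

Payments between agents cancel, so the social cost is
\begin{equation}\label{eq:social}
\sum_{v\in V}K(v)=c(M)+\sum_{v\in V}\Pen(v).
\end{equation}
Its minimum over all profiles is the minimum cost of a hitting set. The \emph{price of anarchy} is the worst ratio, over all instances, of the social cost of a pure Nash equilibrium to this minimum.

\smallskip
\noindent\textbf{Existence of pure Nash equilibria.}
For $y:\E\to\R_{\ge0}$, define the \emph{load} of $v$ by $L_y(v)=\sum_{S\ni v}y(S)$.

\begin{lemma}\label{lem:exist}
Let $M$ be a hitting set, and suppose that $L_y\le c$ with equality on $M$. Then the ransoms $r(m,S)=y(S)$ give a Nash equilibrium.
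\end{lemma}
\begin{proof}
Each club of $v$ has $d-1$ other members, so $D(v)\le L_y(v)\le c(v)$. Nobody is protected or penalized, hence $K(v)=D(v)$. By \eqref{eq:loss}, every strategy of $v$ loses at least $\min\{D(v),c(v)\}=D(v)$.
\end{proof}

To obtain an equilibrium, take a maximal $y\ge0$ with $L_y\le c$. By maximality, each club has a member with $L_y(v)=c(v)$. Let $M$ consist of all such members and apply the lemma.

\smallskip
\noindent\textbf{The Price of Anarchy bound.}
We begin with the accounting identity.

\begin{lemma}\label{lem:account}
In a Nash equilibrium, $M$ is a hitting set and $K(v)=D(v)$ for all $v\in V$.
\end{lemma}
\begin{proof}
Every agent $v$ can secure a loss of at most $D(v)$. If each of his clubs has a mafioso other than himself, he does so as a civilian. Otherwise he does so as a mafioso, by placing his whole budget on a club whose other members are civilians, who pay in full. Hence $K(v)\le D(v)$ for all $v$.

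The demands add up to $c(M)$, whereas by \eqref{eq:social} the losses add up to $c(M)$ plus the penalties. So there are no penalties, and all these inequalities are equalities.
\end{proof}

For any profile, let $y(S)=\sum_{m\in S\cap M}r(m,S)$ be the total ransom on $S$, and write $L=L_y$. By the definition of $D$,
\begin{equation}\label{eq:load}
L(v)=\begin{cases}
(d-1)D(v)&\text{if }v\notin M,\\
(d-1)D(v)+c(v)&\text{if }v\in M.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:load}
In a Nash equilibrium, $L(v)\le d\,c(v)$ for all $v\in V$.
\end{lemma}
\begin{proof}
Agents of budget zero have load zero: if such an agent is in a club, he can be a mafioso at no loss, so the demand on him is zero by Lemma~\ref{lem:account}. Among the other agents, let $v$ maximize $L(v)/c(v)$, and suppose that the maximum is $\lambda>d$. Then
\begin{equation}\label{eq:max}
L(u)\le\lambda\,c(u)\quad\text{for all }u\in V,\text{ with equality for }u=v.
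\end{equation}

If $v$ is a mafioso, leave the profile as it is. If he is a civilian, let him join the Mafia with the ransoms $y(S)/\lambda$, which add up to $c(v)$. This multiplies $y$ by $1+1/\lambda$ on his clubs and leaves it unchanged elsewhere. His load grows by exactly this factor and every other load by at most this factor, so \eqref{eq:max} now holds with $\lambda+1$ in place of $\lambda$.

In either case, consider the resulting profile. In it $v$ is a mafioso, and \eqref{eq:max} holds with some constant $\mu>d$. Put $\rho=(\mu-1)/(d-1)>1$. By \eqref{eq:load}, every mafioso $m$ has $D(m)\le\rho\,c(m)$, with equality for $v$. So every agent pays at least the fraction $1/\rho$ of each demand, and $v$ collects at least $c(v)/\rho$. His loss is therefore at most
\[
\Bigl(2-\frac1\rho\Bigr)c(v)<\rho\,c(v)=D(v).
\]
But by Lemma~\ref{lem:account}, a best response of $v$ loses exactly $D(v)$, a contradiction.
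\end{proof}

\begin{theorem}\label{thm:linear}
In a Nash equilibrium, $M$ is a hitting set and $c(M)\le d\,c(H)$ for every hitting set $H$. The factor $d$ is attained, so the price of anarchy is exactly $d$.
\end{theorem}
\begin{proof}
The first claim is in Lemma~\ref{lem:account}. Since $H$ meets every club, Lemma~\ref{lem:load} gives
\[
c(M)=\sum_{S\in\E}y(S)\le\sum_{v\in H}L(v)\le d\,c(H).
\]
For tightness, let $V$ be a single club with unit costs. Lemma~\ref{lem:exist}, with $y=1$ and $M=V$, gives an equilibrium of cost $d$, while the optimum is $1$.
\end{proof}

\subsection{Submodular hitting set}\label{sec:submod}

Now the cost of a hitting set is given by a monotone submodular function $C:2^V\to\R_{\ge0}$ with $C(\emptyset)=0$. Let
\[
P(C)=\{z\in\R_{\ge0}^V: z(Z)\le C(Z)\text{ for all }Z\subseteq V\},\qquad
B(C)=\{z\in P(C): z(V)=C(V)\}.
\]

\noindent\textbf{Game definition.}
An additional agent, the \emph{Godfather}, chooses the budget vector $c\in B(C)$, and his utility is $c(M)$.\footnote{In \cite{PVV} this utility is printed as $C(M)$. It is described there as the Mafia's total budget, and the proofs use it in that sense.} A mafioso chooses the proportions in which his budget is split among his clubs. The losses of the vertex agents are given by \eqref{eq:loss}, with $T>C(V)$. For fixed $c$, they are thus playing the game of Section~\ref{sec:linear}. The price of anarchy compares $C(M)$ in equilibrium with the minimum of $C$ over hitting sets.

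\smallskip
\noindent\textbf{Existence of equilibria and the Price of Anarchy bound.}
One greedy construction supplies both an equilibrium and a best response for the Godfather.

\begin{lemma}\label{lem:greedy}
For any family $\A$ of nonempty subsets of $V$, there are $y:\A\to\R_{\ge0}$, $c\in B(C)$ and a set $X\subseteq\bigcup\A$ meeting every member of $\A$, such that $c(X)=C(X)$ and $\sum_{A\ni v}y(A)\le c(v)$ for all $v$, with equality on $X$.
\end{lemma}
\begin{proof}
Call $Z$ \emph{tight} for $z\in P(C)$ if $z(Z)=C(Z)$. The union of two tight sets $Y$ and $Z$ is tight, since
\[
z(Y\cup Z)=z(Y)+z(Z)-z(Y\cap Z)\ge C(Y)+C(Z)-C(Y\cap Z)\ge C(Y\cup Z).
\]
To \emph{raise} a nonempty set is to increase $z$ uniformly on it as far as $P(C)$ allows. Afterwards the set meets a tight set. Later raises cannot change $z$ on a tight set.

Starting from $z=0$, raise each $A\in\A$ in turn, and let $y(A)$ be the increment. Let $Z$ be the union of the sets that are now tight. Then $X=Z\cap\bigcup\A$ meets every member of $\A$. It is also tight, because $z(X)=z(Z)=C(Z)\ge C(X)$. Finally, raise every singleton. Now each vertex lies in a tight set, so $V$ is tight, and we take $c$ to be the final $z$.
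\end{proof}

\begin{theorem}\label{thm:submod}
The submodular game has a pure Nash equilibrium, and its price of anarchy is exactly $d$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:greedy} to $\A=\E$, and set $M=X$ and $r(m,S)=y(S)$; a mafioso of budget zero may use any proportions. The vertex agents are in equilibrium by Lemma~\ref{lem:exist}. The Godfather receives $C(M)$, and no vector in $B(C)$ gives him more.

Now take any equilibrium. Lemma~\ref{lem:greedy}, applied to the singletons of $M$, shows that the Godfather can obtain $C(M)$. Hence $c(M)=C(M)$. By Theorem~\ref{thm:linear}, $M$ is a hitting set, and every hitting set $H$ satisfies
\[
C(M)=c(M)\le d\,c(H)\le d\,C(H).
\]
For $C(Z)=|Z|$, the Godfather's only strategy is the all-ones vector, so the single club again attains the factor $d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and further questions}\label{sec:concl}

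The price of anarchy bound rests on two facts: in equilibrium each agent loses exactly what is demanded of him, and the most overloaded agent could lose less. The two intermediate results of \cite{PVV} are now consequences of the load bound. Substituting Lemma~\ref{lem:load} into \eqref{eq:load} gives $D(v)\le c(v)$ for mafiosi and $D(v)\le\frac d{d-1}c(v)$ for civilians.

Like the original proof, ours concerns pure equilibria, since its deviations depend on the actual choices of the other agents. It would be interesting to know whether a similar extremal argument gives a bound for mixed equilibria, or helps with the multiple covering requirements proposed for further study in \cite{PVV}.

\end{document}
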